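\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[A short proof of effective freeness]{Effective base point freeness
for log canonical pairs---a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C20; Secondary 14E30.}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\ord}{\operatorname{ord}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{lem-a}{Lemma}[subsection]

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem{say-a}[lem-a]{}

\begin{document}

\begin{abstract}
We give a short proof of the Koll\'ar--Fujino effective base point free
theorem for log canonical pairs. One quarter of a general member of a
suitable $|mL|$ can always be added to the boundary without losing log
canonicity. After $4\dim X+1$ such steps, the chosen members have no
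common point.
\end{abstract}

\maketitle

\section{Introduction}

In this note we simplify the proof of the following theorem of Fujino
\cite[Theorem 1.1]{F-eff}. Its kawamata log terminal case is due to
Koll\'ar \cite{kollar}.

\begin{thm}[Effective base point free theorem]\label{main}
Let $(X,\Delta)$ be an $n$-dimensional projective log canonical pair,
where $\Delta$ is an effective $\mathbb Q$-divisor. Let $L$ be a nef
Cartier divisor and $a\geq 0$ a real number such that $aL-(K_X+\Delta)$
is nef and log big. Then $|mL|$ is base point free for a positive integer
$m=m(n,a)$ depending on $n$ and $a$ alone.
\end{thm}

\begin{rem}\label{const}
Our proof gives $m(n,a)=2^{4n+2}(\lfloor a\rfloor+n+1)$. The value in
\cite[Remark 1.2]{F-eff} is $2^{n+1}(n+1)!(\lceil a\rceil+n)$, which is
larger in high dimensions and smaller in low dimensions. In an appendix,
not needed for Theorem \ref{main}, we show that every
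$m\geq 2^n(\lfloor a\rfloor+2n+1)$ works. This range contains Fujino's
value for every $n\geq 1$.
\end{rem}

The proofs in \cite{kollar}, \cite{F-eff}, and \cite{F-qlc} lower the
dimension of the base locus step by step. At each step they construct a
pair which is not log canonical along a component of the base locus, and
they lift sections from a divisor on a resolution by Koll\'ar's modified
base point freeness method. In \cite{F-eff}, this uses a torsion-freeness
theorem and a vanishing theorem on reducible varieties.

We omit all of this. We work only with pairs that are log canonical
everywhere, and we never look at the components of the base locus.
Counting the zeros of a Hilbert polynomial shows that an explicit $|mL|$
has no lc center in its base locus. In \cite{F-eff}, this easy fact only
serves to start the induction. Our observation is that it already implies
the theorem. It forces a general member of $|mL|$, for an explicit $m$,
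to have log canonical threshold at least $1/4$. So we can keep adding such
members to the boundary with coefficient $1/4$, and at most $4n$ of them
can pass through one point.

We quote two theorems. Both are also quoted in \cite{F-eff}, as Theorems
1.3 and 3.3. The first is purely qualitative and gives no bound on $l$.
It was stated by Ambro \cite[Theorem 7.2]{ambro}, and a proof is in
\cite[Theorem 1.5]{F-rf}.

\begin{thm}[Base point free theorem]\label{bpf}
Let $(X,\Delta)$ be a projective log canonical pair and $H$ a nef Cartier
divisor. If $qH-(K_X+\Delta)$ is nef and log big for some real $q>0$,
then $|lH|$ is base point free for every sufficiently large integer $l$.
\end{thm}

The second is due to Ambro and Fujino (see \cite[Theorem 4.4]{ambro} and
\cite[Theorems 2.2 and 8.1]{F-fund}).

\begin{thm}[Vanishing theorem]\label{van}
Let $(X,\Theta)$ be a projective log canonical pair and $M$ a Cartier
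divisor with $M-(K_X+\Theta)$ ample. Then $H^i(X,\mathcal O_X(M))=0$ for
$i>0$. If $W$ is an lc center, then also
$H^i(X,\mathcal I_W\otimes\mathcal O_X(M))=0$ for $i>0$.
\end{thm}

We prove all our lemmas in full, but several have earlier sources.
Lemma \ref{nonvan} is essentially \cite[Lemma 2.2.3]{F-eff}, and its
counting argument comes from \cite{kollar}. Bounding the threshold of a
general member by non-vanishing on an lc center, as in Lemma
\ref{quarter}, is a technique used by Ambro \cite[Section 5]{ladders} and
Kawamata \cite[Proposition 4.2]{kawamata}. Fujino combines thresholds and
non-vanishing with noetherian induction to obtain non-effective freeness
\cite[Section 2]{F-fund}. Lemma \ref{count} is a version of
\cite[Theorem 18.22]{utah}, and Lemma \ref{ample} is a standard
reduction. What appears to be new is the uniform bound $1/4$ and its
iteration.

When $L$ is ample, the more elaborate method of Angehrn and Siu \cite{as}
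gives bounds quadratic in $n$ (see \cite{F-as} and \cite{liu}). For
$K_X+mL$ with $X$ smooth and $L$ ample, Han \cite{han} obtains a linear
bound, and a proof of Fujita's freeness conjecture is announced in
\cite{openai}. We use none of these results.

The paper is arranged as follows. Subsection \ref{sub1} contains three
lemmas on adding divisors to the boundary. Subsection \ref{sub2} completes
the proof of Theorem \ref{main}. Section \ref{app} is the appendix
mentioned in Remark \ref{const}.

\begin{notation}
Varieties are irreducible and defined over $\mathbb C$. We assume
$n\geq 1$, since the case $n=0$ is trivial. The round-down and round-up
of a real number $r$ are $\lfloor r\rfloor$ and $\lceil r\rceil$, and
$\{r\}=r-\lfloor r\rfloor$.

A \emph{pair} $(X,\Theta)$ consists of a normal variety and an effective
$\mathbb Q$-divisor such that $K_X+\Theta$ is $\mathbb Q$-Cartier. It is
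\emph{log canonical} (\emph{lc}) if the discrepancy $a(E,X,\Theta)$ is at
least $-1$ for all prime divisors $E$ over $X$. An \emph{lc center} is the
center on $X$, with its reduced structure, of some $E$ with
$a(E,X,\Theta)=-1$. (In the appendix, where pairs need not be lc, we also
require that it meet the open set on which the pair is lc.) A
\emph{stratum} is an lc center or $X$ itself. A divisor is \emph{nef and
log big} if it is nef and its restriction to each stratum is big.
The base locus of $|D|$ is denoted by $\Bs|D|$.
\end{notation}

\section{Effective base point free theorem}\label{sec2}

\subsection{Adding general members to the boundary}\label{sub1}

Here we show that the boundary can be enlarged by a definite amount.

\begin{say-a}\label{setup}
Fix a normal projective variety $X$ of dimension $n$ and a semi-ample
Cartier divisor $L$ on $X$. Let $t$ be a positive integer. We say that an
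effective $\mathbb Q$-divisor $\Theta$ \emph{has level $t$} if
$(X,\Theta)$ is lc and $tL-(K_X+\Theta)$ is ample.
\end{say-a}

\begin{lem-a}\label{nonvan}
If $\Theta$ has level $t$, then $\Bs|2(t+n)L|$ contains no stratum of
$(X,\Theta)$.
\end{lem-a}

\begin{proof}
Let $W$ be a stratum and put $P(j)=\chi(W,\mathcal O_W(jL))$, a polynomial
of degree at most $n$. For $j\geq t$ the divisor $jL-(K_X+\Theta)$ is
ample. So Theorem \ref{van} shows that $P(j)=h^0(W,\mathcal O_W(jL))$ and
that all sections of $\mathcal O_W(jL)$ lift to $X$. Since $L$ is
semi-ample, $P$ is not the zero polynomial.

The polynomial $P(j)P(2t+2n-j)$ therefore has at most $2n$ zeros, and it
is non-zero at some integer $j$ with $t\leq j\leq t+2n$. Both $j$ and
$2t+2n-j$ are at least $t$. Hence each of $jL$ and $(2t+2n-j)L$ has a
section on $X$ that does not vanish identically on $W$. As $W$ is
irreducible, neither does their product.
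\end{proof}

The next lemma replaces the modified base point freeness method.

\begin{lem-a}\label{quarter}
If $\Theta$ has level $t$, then there is $D\in|4(t+n)L|$ such that
$\Theta+\frac14D$ has level $2t+n$.
\end{lem-a}

\begin{proof}
Put $m=4(t+n)$. By Lemma \ref{nonvan} for the stratum $X$, the system
$|mL|$ is not empty. Let $f:Y\to X$ be a log resolution of $(X,\Theta)$
and of $|mL|$, and let $D\in|mL|$ be general. Write
\begin{equation*}
f^*(K_X+\Theta)=K_Y+\sum b_iE_i,\qquad f^*D=M+\sum r_iE_i,
\end{equation*}
where $\sum r_iE_i$ is the fixed part of $f^*|mL|$. We have $b_i\leq 1$,
and $f(E_i)\subset\Bs|mL|$ whenever $r_i>0$. By Bertini's theorem,
$M+\sum E_i$ is a reduced simple normal crossing divisor.

Let $c\in[0,\frac14]$ be rational. Then $(X,\Theta+cD)$ is lc exactly when
$b_i+cr_i\leq 1$ for all $i$. If it is lc, then $\Theta+cD$ has level
$2t+n$, because
\begin{multline*}
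(2t+n)L-(K_X+\Theta+cD)\\
\sim_{\mathbb Q}\bigl(tL-(K_X+\Theta)\bigr)+(1-4c)(t+n)L
\end{multline*}
is ample.

Suppose that $(X,\Theta+\frac14D)$ is not lc. Then
$c=\min_{r_i>0}(1-b_i)/r_i$ lies in $[0,\frac14)$, and $\Theta+cD$ has
level $2t+n$. If $i$ attains the minimum, then $f(E_i)$ is an lc center of
$(X,\Theta+cD)$ contained in $\Bs|mL|$. Since $m=2((2t+n)+n)$, this
contradicts Lemma \ref{nonvan}.
\end{proof}

The last lemma is local and well known. We include a direct proof.

\begin{lem-a}\label{count}
Let $(X,\Delta)$ be a pair of dimension $n$, and let $D_1,\dots,D_k$ be
effective Cartier divisors through a closed point $x$. If
$(X,\Delta+c\sum D_i)$ is lc for a rational number $c>0$, then
$ck\leq n$.
\end{lem-a}

\begin{proof}
We may assume that $X$ is affine. Let $u_1,\dots,u_r$ generate the ideal
of $x$. Let $\mu:Y\to X$ be the normalized blow-up of $x$, and let $E$ be
an irreducible component of the divisor $\mu^{-1}(x)$. We may assume that
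$e=\ord_Eu_1\geq 1$ is the least of the numbers $\ord_Eu_i$. Then
$\ord_E\mu^*D_i\geq e$ for each $i$.

The morphism $(u_1:\dots:u_r):E\to\mathbb P^{r-1}$ is finite. So, after
renumbering, the functions $v_i=u_i/u_1$ with $2\leq i\leq n$ are
algebraically independent on $E$. Together with a local equation of $E$,
they give local coordinates on $Y$ at a general point of $E$. Hence
\begin{equation*}
\eta=du_1\wedge\dots\wedge du_n
=u_1^{n-1}\,du_1\wedge dv_2\wedge\dots\wedge dv_n
\end{equation*}
has order exactly $ne-1$ along $E$. Use $\eta$ to define $K_X$ and $K_Y$.
Since $\eta$ is regular on the smooth locus of $X$, the
$\mathbb Q$-Cartier divisor $K_X+\Delta$ is effective, and so is its
pull-back. Therefore
\begin{equation*}
-1\leq a\Bigl(E,X,\Delta+c\sum D_i\Bigr)\leq ne-1-cke. \qedhere
\end{equation*}
\end{proof}

\subsection{Proof of the main theorem}\label{sub2}

Put $b=\lfloor a\rfloor+1$. We first pass to the situation of
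\ref{setup}. This is the only step that uses Theorem \ref{bpf}.

\begin{lem-a}\label{ample}
Under the assumptions of Theorem \ref{main}, there is a birational
morphism $\varphi:X\to X'$ onto a normal projective variety with the
following properties.
\begin{itemize}
\item[(i)] $L\sim\varphi^*L'$ for a Cartier divisor $L'$, and $|lL'|$ is
base point free for all large $l$.
\item[(ii)] For $\Delta'=\varphi_*\Delta$, the pair $(X',\Delta')$ is lc
and $bL'-(K_{X'}+\Delta')$ is ample.
\end{itemize}
\end{lem-a}

\begin{proof}
The $\mathbb Q$-divisor $N=bL-(K_X+\Delta)$ is nef and log big, and
$N-(b-a)L$ is nef. For $q=b/(b-a)$ it follows that
\begin{equation*}
qN-(K_X+\Delta)=q\bigl(N-(b-a)L\bigr)+N
\end{equation*}
is nef and log big. Theorem \ref{bpf}, applied to a Cartier multiple of
$N$, shows that $N$ is semi-ample. As $N$ is big, it defines a birational
morphism $\varphi:X\to X'$ onto a normal projective variety, with
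$N\sim_{\mathbb Q}\varphi^*N'$ and $N'$ ample.

If $\varphi$ contracts a curve $C$, then
$0=N\cdot C\geq(b-a)L\cdot C\geq 0$, so $L\cdot C=0$. By Theorem
\ref{bpf}, $|lL|$ is base point free for all large $l$. The morphism it
defines is constant on the fibers of $\varphi$, and so it factors through
$\varphi$. Thus $\mathcal O_X(lL)$ is the pull-back of a globally
generated line bundle on $X'$. Comparing $l$ and $l+1$, we get (i).

Now $K_X+\Delta\sim_{\mathbb Q}\varphi^*(bL'-N')$. Pushing forward gives
$K_{X'}+\Delta'\sim_{\mathbb Q}bL'-N'$, and hence
$K_X+\Delta=\varphi^*(K_{X'}+\Delta')$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{ample}, we may assume that $L$ is semi-ample and that
$\Delta$ has level $b$. Put $t_i=2^i(b+n)-n$, so that $t_0=b$ and
$t_i=2t_{i-1}+n$. Applying Lemma \ref{quarter} repeatedly, we obtain
\begin{equation*}
D_i\in|2^{i+1}(b+n)L|\qquad(i=1,\dots,4n+1)
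\end{equation*}
such that $\Delta+\frac14(D_1+\dots+D_i)$ has level $t_i$. In particular,
\begin{equation*}
\Bigl(X,\ \Delta+\frac14(D_1+\dots+D_{4n+1})\Bigr)
\end{equation*}
is lc. By Lemma \ref{count}, the divisors $D_1,\dots,D_{4n+1}$ have no
common point. Their multiples $2^{4n+1-i}D_i$ all belong to
$|2^{4n+2}(b+n)L|$, so this linear system is base point free.
\end{proof}

\section{Appendix: A sharper constant}\label{app}

This appendix proves the last assertions of Remark \ref{const}. We now
allow pairs that are lc only near one fiber, and we cut down lc centers in
the manner of \cite{as}, \cite{F-as}, and \cite{liu}. The count of zeros
from Lemma \ref{nonvan} takes the place of their multiplicity estimates.
We need two more results of Ambro and Fujino (see \cite{ambro} and
\cite[Theorems 6.3 and 9.1]{F-fund}).

\begin{thm}\label{tools}
$(a)$ Let $f:Y\to X$ and $\pi:X\to S$ be morphisms of projective
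varieties, with $Y$ smooth. Let $B$ be a $\mathbb Q$-divisor on $Y$ with
simple normal crossing support and coefficients in $[0,1]$. Let $R$ be a
Cartier divisor with $R-(K_Y+B)\sim_{\mathbb Q}f^*H$, where $H$ is an
ample $\mathbb Q$-divisor. Then $R^i\pi_*(f_*\mathcal O_Y(R))=0$ for
$i>0$.

$(b)$ The intersection of two strata of an lc pair is a union of strata.
\end{thm}

The ideal $\mathcal J$ below is the non-lc ideal sheaf of
\cite[Section 7]{F-fund}.

\begin{lem}\label{ideal}
Let $(X,\Theta)$ be a projective pair and $Z$ a finite union of strata.
There is an ideal sheaf $\mathcal J$, trivial wherever $(X,\Theta)$ is lc,
such that
\begin{equation*}
R^i\pi_*\bigl(\mathcal J\otimes\mathcal O_X(M)\bigr)=
R^i\pi_*\bigl((\mathcal J\cap\mathcal I_Z)\otimes\mathcal O_X(M)\bigr)=0
\end{equation*}
for all $i>0$, all morphisms $\pi$ from $X$ to a projective variety, and
all Cartier divisors $M$ with $M-(K_X+\Theta)$ ample.
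\end{lem}

\begin{proof}
The case $Z=X$ follows from the case $Z=\emptyset$, so assume $Z\neq X$.
Take a log resolution $f:Y\to X$ with $K_Y+\Theta_Y=f^*(K_X+\Theta)$. Let
$T$ be the sum of the components of $\Theta_Y$ with coefficient one. We
can choose $f$ so that $Z=f(E)$ for a reduced divisor $E\leq T$.

Put $G=T-\lfloor\Theta_Y\rfloor$ and $\mathcal J=f_*\mathcal O_Y(G)$. The
positive part of $G$ is exceptional, and $G$ is effective over the lc
locus. So $\mathcal J$ is an ideal sheaf, trivial on that locus. No
component of $E$ occurs in $G$, so
$f_*\mathcal O_Y(G-E)=\mathcal J\cap\mathcal I_Z$. Finally,
\begin{equation*}
(f^*M+G-E)-(K_Y+\{\Theta_Y\}+T-E)=f^*(M-K_X-\Theta),
\end{equation*}
and the same holds with $E$ replaced by $0$. Apply Theorem \ref{tools}
$(a)$.
\end{proof}

\begin{thm}\label{sharp}
Under the assumptions of Theorem \ref{main}, $|mL|$ is base point free for
every integer $m\geq 2^n(\lfloor a\rfloor+2n+1)$.
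\end{thm}

\begin{proof}
By Lemma \ref{ample}, we may assume that $\Delta$ has level $b$ and that
$|lL|$ is free for all large $l$. Then $L\sim g^*A$, where $g:X\to S$
satisfies $g_*\mathcal O_X=\mathcal O_S$ and $A$ is an ample Cartier
divisor. Fix a closed point $s\in S$ and put $F=g^{-1}(s)$. Sections of
$\mathcal O_X(mL)$ come from $S$, so each vanishes either everywhere or
nowhere on $F$. It suffices to prove the following statement and to apply
it with $(\Theta,t,W)=(\Delta,b,X)$.

\smallskip
\emph{Let $(X,\Theta)$ be lc near $F$, and let $t$ be a positive integer
with $tL-(K_X+\Theta)$ ample. If a stratum $W$ of dimension $d$ meets $F$,
then $\Bs|mL|\cap F=\emptyset$ for all $m\geq 2^d(t+2d)$.}
\smallskip

We use induction on $d$. Take $\mathcal J$ from Lemma \ref{ideal} for
$Z=W$, and put $\mathcal Q=\mathcal J/(\mathcal J\cap\mathcal I_W)$. This
is a subsheaf of $\mathcal O_W$, equal to $\mathcal O_W$ near $F$. By that
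lemma, for $j\geq t$ the sections of $\mathcal Q\otimes\mathcal O_X(jL)$
lift to $X$, and
\begin{equation*}
P(j)=h^0(X,\mathcal Q\otimes\mathcal O_X(jL))
=h^0(S,g_*\mathcal Q\otimes\mathcal O_S(jA))
\end{equation*}
is given by a polynomial of degree at most $d$.

Suppose that $W\subset F$, as is the case when $d=0$. Then
$\mathcal Q\otimes\mathcal O_X(mL)\simeq\mathcal O_W$. For $m\geq t$, a
lift of the section $1$ vanishes nowhere on $F$, and we are done.

Otherwise the support of $g_*\mathcal Q$ has positive dimension, so $P$ is
not constant. Then $P(P-1)$ has at most $2d$ zeros, and $P(j)\geq 2$ for
some integer $j\in[t,t+2d]$. Vanishing on $F$ is one linear condition.
Hence there is $D\in|jL|$ which contains $F$ but not $W$.

Let $c$ be the largest number such that $(X,\Theta+cD)$ is lc near $F$,
and put $\Theta'=\Theta+cD$. Then $c\in[0,1]$ is rational, so
$(2t+2d)L-(K_X+\Theta')$ is ample. The pair $(X,\Theta')$ has an lc center
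$W'\subset\Supp D$ meeting $F$. It still has $W$ as a stratum, because
$W\not\subset\Supp D$.

Apply Lemma \ref{ideal} to $(X,\Theta')$ with $Z=W\cup W'$, $\pi=g$, and
$M=(2t+2d)L$. By the projection formula, $R^1g_*\mathcal I_Z=0$ near $s$.
So $(g_*\mathcal O_Z)_s$ is a quotient of the local ring
$\mathcal O_{S,s}$, and it cannot be a product of two non-zero rings. It
follows that $W\cap W'\cap F\neq\emptyset$. By Theorem \ref{tools} $(b)$,
applied near $F$, some stratum of $(X,\Theta')$ contained in $W\cap W'$
meets $F$. Its dimension $d'$ is less than $d$, since $W\not\subset W'$.
As
\begin{equation*}
2^{d'}\bigl((2t+2d)+2d'\bigr)\leq 2^d(t+2d),
\end{equation*}
the induction hypothesis finishes the proof.
\end{proof}

\end{document}
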